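\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rmk}{Remark}
\def\inv{^{-1}}
\def\wh#1{\widehat{#1}}
\def\til#1{\widetilde{#1}}
\def\Ga{\Gamma}
\def\De{\Delta}
\def\La{\Lambda}
\def\vp{\varphi}
\def\bV{\mathbf V}
\def\bF{\mathbb F}
\def\onto{\twoheadrightarrow}
\def\gen#1{\langle #1\rangle}
\def\malcev{\mathbin{\text{\textcircled{$m$}}}}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[A converse to the Ribes--Zalesski\u\i-Theorem]
{A converse to the Ribes--Zalesski\u\i-Theorem for varieties of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

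\begin{abstract}
We determine all varieties $\mathbf V$ of finite groups for which products of
$\mathbf V$-extendible subgroups of a free group are closed in the
pro-$\mathbf V$-topology or, equivalently, for which the free
pro-$\mathbf V$-groups have tree-like Cayley graphs. A non-trivial variety has
this property if and only if, along with each of its members $E$, it contains a
wreath product $C_p\wr E$. Thus every arboreous variety is locally extensible.
This solves a problem of Auinger and Steinberg and gives all solutions of the
equation $\mathbf J*\mathbf V=\mathbf J\malcev\mathbf V$. We also prove that a
variety has the M.~Hall property if and only if its free profinite groups
satisfy Schreier's index formula. Both statements are known to fail for
formations. The proofs use the classification of the finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

Ribes and Zalesski\u\i\ \cite{RZ} proved that products of finitely generated
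subgroups of a free group $F$ are closed in the profinite topology. This
extends M.~Hall's theorem on a single subgroup, and it raises the question of
which finite groups are needed for the two theorems. Let $\bV$ be a
\emph{variety} of finite groups, that is, a class closed under subgroups,
quotients and finite direct products. A finitely generated subgroup of $F$ is
\emph{$\bV$-extendible} if its core graph has a completion with transition group
in $\bV$. Every finitely generated pro-$\bV$-closed subgroup is of this kind
\cite{MSW}, and $\bV$ is called \emph{Hall} if the converse holds. The variety
is \emph{arboreous} if its finitely generated free profinite groups have
tree-like Cayley graphs. Auinger and Steinberg \cite{geometry} showed that the
arboreous varieties are those for which all products of extendible subgroups
are closed. A geometric proof, valid for formations, is given in
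\cite{revisited}.

Only one way of showing that a variety is arboreous has been found. It suffices
that $\bV$ be \emph{locally extensible}: for each $A$-generated $G\in\bV$, some
$A$-universal extension $G^{A,S}$, with $S$ simple, lies in $\bV$
\cite[Section 4]{revisited}. For the Hall property it suffices that $\bV$ be
\emph{freely indexed} \cite[Corollary 3.13]{supersolvable}. This notion goes
back to Lubotzky and van den Dries \cite{LD}. It means that the ranks of the
open subgroups of each finitely generated free pro-$\bV$-group are given by
Schreier's formula. Whether every arboreous variety is locally extensible was
asked in \cite{geometry,power,supersolvable} and again in
\cite[Problem 3]{revisited}. For varieties of supersolvable groups all four
properties coincide \cite{supersolvable}. On the other hand, Auinger and Bors
\cite{AB} constructed arboreous \emph{formations} which are not freely indexed,
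and hence not locally extensible. We show that for varieties both sufficient
conditions are necessary.

\begin{Thm}\label{main1}
The following are equivalent for a non-trivial variety $\bV$ of finite groups.
\begin{enumerate}
\item $\bV$ is arboreous.
\item In every finitely generated free group, the product of any two
$\bV$-extendible subgroups is pro-$\bV$-closed.
\item The same holds for any finite number of $\bV$-extendible subgroups.
\item $\bV$ is locally extensible.
\item For each $E\in\bV$ there is a prime $p$ such that the regular wreath
product $C_p\wr E$ lies in $\bV$.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{main2}
The following are equivalent for a non-trivial variety $\bV$ of finite groups.
\begin{enumerate}
\item $\bV$ is Hall.
\item $\bV$ is freely indexed.
\item For each $E\in\bV$ there are an epimorphism $D\onto E$ with kernel $R$, a
prime $p$ and a non-zero $\bF_pR$-module $W$ such that the twisted wreath
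product $(\Ind_R^DW)\rtimes D$ lies in $\bV$.
\end{enumerate}
\end{Thm}

Let $\mathbf J$ be the variety of finite $\mathcal J$-trivial monoids. The
problem of describing the varieties of groups for which the semidirect product
$\mathbf J*\bV$ equals the Mal'cev product $\mathbf J\malcev\bV$ goes back to
Pin; see \cite{supersolvable}. By \cite{geometry}, the non-trivial solutions are
the arboreous varieties. So we obtain a purely group-theoretic answer.

\begin{Cor}
A non-trivial variety $\bV$ of finite groups satisfies
$\mathbf J*\bV=\mathbf J\malcev\bV$ if and only if for each $E\in\bV$ there is a
prime $p$ with $C_p\wr E\in\bV$.
\end{Cor}

The task is to find a wreath product in the variety generated by a finite group
of which nothing is known except a separation property. The main obstacle is
that this group may have arbitrarily many non-abelian layers. We call $\bV$
\emph{tall} if it is generated by the groups $H/\Soc(H)$, where $H\in\bV$ has
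trivial solvable radical. In the tall case the wreath products come from the
permutation action of such groups $H$ on the simple factors of their socles. In
the other case, deleting a few vertices from a suitable Cayley graph does not
change the image of its fundamental group modulo the solvable radical, and an
induction through affine actions becomes possible. The classification of the
finite simple groups is used in both cases.

Section \ref{prelim} contains the preliminaries. Tall varieties are treated in
Section \ref{tall} and the remaining ones in Section \ref{nottall}. The two
theorems are deduced in Section \ref{conclusion}.

\section{Graphs, modules, and socles}\label{prelim}

Throughout, $\bV$ is a non-trivial variety of finite groups. Groups act on the
right, $x^h=h\inv xh$ and $[x,h]=x\inv x^h$. The solvable radical and the socle
of a finite group $H$ are denoted $\Rad(H)$ and $\Soc(H)$. For standard facts on
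finite groups we refer to \cite{DH}.

\subsection{Subgraphs of Cayley graphs}
Let $F$ be the free group on a finite alphabet $A$ and let $G\in\bV$ be
$A$-generated, with Cayley graph $\Ga(G)$. For a connected subgraph $\Xi$
containing $1$, let $\pi_1(\Xi)\le F$ be the group of labels of closed paths at
$1$ in $\Xi$. This group is $\bV$-extendible, which gives the following.
\begin{itemize}
\item[(H)] If $\bV$ is Hall and $y\in F\setminus\pi_1(\Xi)$, then there is an
$A$-generated $D\in\bV$ with $D\onto G$ in which the image of $y$ is outside the
image of $\pi_1(\Xi)$.
\end{itemize}
A \emph{constellation} $(\Xi,g,\Theta)$ consists of connected subgraphs
$\Xi,\Theta$ of $\Ga(G)$ and a vertex $g$ such that $1$ and $g$ lie in distinct
components of $\Xi\cap\Theta$. An $A$-generated group $D$ \emph{dissolves} it if
the label of a path $1\to g$ in $\Xi$ and the label of a path $1\to g$ in
$\Theta$ never have the same value in $D$. By \cite[Proposition 4.1]{revisited}:
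\begin{itemize}
\item[(T)] If $\bV$ is arboreous, then each constellation in $\Ga(G)$ is
dissolved by some $D\in\bV$ with $D\onto G$.
\end{itemize}
Arboreous varieties are Hall \cite[Section 3]{revisited}. Given
$F\onto D\onto G$, we shall keep the names of elements and subgroups of $F$ for
their images in $D$. Passing to images commutes with intersecting with
$R=\ker(F\onto G)$.

\subsection{Admissible modules}
Let $D\in\bV$. A finite $\bF_pD$-module $W$ is \emph{admissible} if
$W\rtimes D\in\bV$. We shall use the following facts without further comment.
\begin{itemize}
\item Submodules and quotients of an admissible module $W$ are admissible. So is
its pullback along any morphism $D'\to D$ with $D'\in\bV$, because $W\rtimes D'$
embeds in $(W\rtimes D)\times D'$.
\item Elementary abelian normal sections of $D$ are admissible. Indeed, for an
abelian normal subgroup $W$ we have
$W\rtimes D\cong\{(d,d')\in D\times D\mid dW=d'W\}$.
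\item If $D\onto E$ and the regular module $\bF_p[E]$ is admissible for $D$, then
$C_p\wr E\in\bV$.
\end{itemize}
A finite $D$-set $\Omega$ is \emph{admissible} if the permutation module
$\bF_2[\Omega]$ is. This property passes to invariant subsets, to quotient sets
and to subgroups of $D$.

\begin{Lemma}\label{translate}
Let $D\in\bV$, $y\in D$ and $J\le D$, and let $J\onto E$ have kernel $J_0$. Let
$w$ be a vector of an admissible $\bF_pD$-module which is fixed by $J_0$ and by
$y^h$ for all $h\in J\setminus J_0$. If $C_p\wr E\notin\bV$, then $y$ fixes $w$.
\end{Lemma}

\begin{proof}
For $u\in E$ put $w_u=wh$, where $h\in J$ maps to $u$. Then $y$ fixes $w_u$ for
all $u\ne1$. The $w_u$ are linearly dependent, since otherwise they would span a
copy of $\bF_p[E]$. A suitable translate of a non-trivial relation expresses
$w=w_1$ in terms of the other $w_u$.
\end{proof}

\subsection{Socles}
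Suppose that $\Rad(H)=1$. Then $\Soc(H)=\prod_{a\in\De}T_a$ with non-abelian
simple groups $T_a$. Let $\La(H)$ be the permutation group induced by $H$ on
$\De$.

\begin{Lemma}\label{factors}
If $H\in\bV$ and $\Rad(H)=1$, then $\De$ is an admissible $\La(H)$-set.
\end{Lemma}

\begin{proof}
Every non-abelian finite simple group has a conjugacy class of involutions which
is invariant under all automorphisms \cite[Lemma 12.1]{FGS}. Fix one such class
for each isomorphism type, choose $z_a\in T_a$ in that class, and put
$z=\prod_az_a$. Every $H$-conjugate of $z$ is a $\Soc(H)$-conjugate, so
$H=\Soc(H)C_H(z)$. Thus $C_H(z)$ induces $\La(H)$ on $\De$ and permutes the
$z_a$ accordingly. Its normal subgroup $\gen{z_a\mid a\in\De}$ is the module
$\bF_2[\De]$.
\end{proof}

Let $\bV'$ be the variety generated by all $H/\Soc(H)$ with $H\in\bV$ and
$\Rad(H)=1$. So $\bV$ is tall if $\bV'=\bV$.

\begin{Lemma}\label{section}
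If $\bV$ is tall, then each member of $\bV$ is a quotient of a subgroup of
$\La(H)$ for some $H\in\bV$ with $\Rad(H)=1$.
\end{Lemma}

\begin{proof}
The class of these groups $\La(H)$ is closed under finite direct products, so
the quotients of their subgroups form a variety $\mathbf Q$. Outer automorphism
groups of finite simple groups are solvable, so each $H/\Soc(H)$ is
solvable-by-$\mathbf Q$. Hence all members of $\bV'=\bV$ are
solvable-by-$\mathbf Q$. Those with trivial radical therefore lie in
$\mathbf Q$, and $\bV=\bV'\subseteq\mathbf Q$.
\end{proof}

\section{Tall varieties}\label{tall}

The aim of this section is to show that a tall Hall variety contains $C_2\wr E$
for each of its members $E$.

\subsection{Fixed points}
Fix a finite set $\mathcal T$ of non-abelian finite simple groups. An element $g$
of a finite group $X$ has \emph{weight at least $k$} if there is an epimorphism
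$\theta:X\onto T_1\times\dots\times T_k$, with all $T_i\in\mathcal T$, such that
every coordinate of $\theta(g)$ is non-trivial.

\begin{Lemma}\label{linear}
For each $d$ there is a $k$ with the following property. If $W$ is a finite
vector space over any prime field and $g$ has weight at least $k$ in
$X\le\GL(W)$, then $\dim[W,g]>d$.
\end{Lemma}

\begin{proof}
Let $p$ be the characteristic and suppose that $\dim[W,g]\le d$. Given $c$, for
large $k$ we find an epimorphism $X\onto T^{2^c}$, $T\in\mathcal T$, which maps
$g$ to a constant tuple $(t,\dots,t)$ with $t\neq1$. List the $c_0$ conjugates of
$t$ and append $c$ further entries, each equal to one of two fixed distinct
conjugates of $t$. This gives $2^c$ generating tuples of $T$, no two of which are
related by an automorphism. Hence $c_0+c$ suitable conjugates of $g$ generate a
group $P$ which maps onto $T^{2^c}$.

Now $n=\dim[W,P]\le(c_0+c)d$, and the kernel of $P$ on $[W,P]$ is a $p$-group.
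Let $\ell\ne p$ be a prime divisor of $|T|$. A Sylow $\ell$-subgroup of $P$ needs
at least $2^c$ generators and embeds in $\GL_n(\bF_p)$. Over the algebraic
closure it is monomial. So it is an extension of a diagonal group by a
permutation group of order at most $\ell^n$, and is generated by $2n$ elements.
Thus $2^c\le2(c_0+c)d$, which fails for large $c$.
\end{proof}

The \emph{fixed ratio} of a permutation is the proportion of points it fixes.

\begin{Lemma}\label{ratio}
For each $\varepsilon>0$ there is a $k$ such that every element of weight at
least $k$ in a finite transitive permutation group has fixed ratio less than
$\varepsilon$.
\end{Lemma}

\begin{proof}
Let $\eta(k)$ be the supremum of the fixed ratios of elements of weight at least
$k$ in primitive groups. We first show that $\eta(1)<1$ and $\eta(k)\to0$, using
the usual counts for product and diagonal actions. Let $X$ be primitive and let
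$g$ and $\theta$ be as in the definition of weight, with $k\ge1$. We may assume
that $g$ fixes a point.

If $\theta$ is non-trivial on a minimal normal subgroup, then that subgroup is
transitive and belongs to $\mathcal T$. So the degree and $k$ are bounded, and
the fixed ratio is bounded away from $1$. Assume from now on that $\theta$ kills
the socle. If the socle is abelian, then $g$ acts as a linear map on a vector
space $W$, its fixed ratio is $|[W,g]|\inv\le1/2$, and Lemma \ref{linear}
applies.

Let the socle be a power of a non-abelian simple group $S$. By the O'Nan--Scott
Theorem \cite{LPS}, its simple factors fall into cells of a common size $e$,
permuted by $X$, and $X$ acts in product action on a product of coset spaces
$\beta_C$, one for each cell $C$. Either $e=1$, or $e\ge2$ and $\beta_C$ is the
coset space of a full diagonal subgroup of $S^e$. In both cases
$|\beta_C|\ge2^e$. Let $\Sigma$ be the set of cells if $e\le2$, and the set of
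simple factors if $e\ge3$. The kernel of $X$ on $\Sigma$ is solvable modulo the
socle, so $\theta$ factors through the action on $\Sigma$. Therefore the number
$\mu$ of points of $\Sigma$ moved by $g$ is positive. By Lemma \ref{linear},
applied to $\bF_2[\Sigma]$, it tends to infinity with $k$. We claim that the
fixed ratio of $g$ is at most $2^{-\mu/2}$.

The ratio is a product over the cycles of $g$ on the cells. A cycle of length
$\nu\ge2$ contributes at most $|\beta_C|^{1-\nu}\le2^{-e\nu/2}$. Now let $e\ge3$
and let $C$ be a fixed cell, on which $g$ induces a permutation $\sigma$ with $z$
cycles and $\mu_C$ moved points. For a certain automorphism $\alpha$ of $S$, the
coset of $(t_b)\in S^e$ is fixed if and only if there is an $s\in S$ with
$t_b^\alpha=st_{b\sigma}$ for all $b$. Such a tuple is determined by $s$ and one
entry from each cycle. If $\sigma$ fixes some $b$, then $t_b$ determines $s$, and
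$C$ contributes at most $|S|^{z-e}\le|S|^{-\mu_C/2}$. Otherwise $\mu_C=e\ge3$ and
$z\le\lfloor e/2\rfloor$, and $C$ contributes at most
$|S|^{z+1-e}\le|S|^{-e/4}$. Both bounds are at most $2^{-\mu_C/2}$. This proves
the claim and the two assertions about $\eta$.

Now let $X$ be transitive. Take a maximal chain of $X$-invariant partitions, with
the singletons at level $0$. Let $K_j$ be the kernel of $X$ on the blocks of
level $j$. The stabilizer $X_\beta$ of a block $\beta$ of level $j\ge1$ acts
primitively on the blocks of level $j-1$ inside $\beta$, with kernel $Y_\beta$,
say. Assign $T_i$ to the least $j$ for which $K_j$ projects onto $T_i$. For
$\beta$ of that level, $Y_\beta$ projects trivially to $T_i$. For otherwise
$[Y_\beta,K_j]\le Y_\beta\cap K_j$ projects onto $T_i$, and by conjugation this
holds for all blocks of level $j$. The iterated commutator of the groups
$Y_\beta\cap K_j$ then projects onto $T_i$ and lies in $K_{j-1}$, a
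contradiction.

Let $k_j$ factors be assigned to level $j$. If $g$ fixes a block $\beta$ of level
$j$, then it has weight at least $k_j$ in $X_\beta/Y_\beta$. So the fixed ratio
of $g$ is at most $\prod_{k_j>0}\eta(k_j)$, which tends to $0$ as $k=\sum k_j$
tends to infinity.
\end{proof}

\subsection{Regular orbits}
Let $1\ne H\in\bV$ with $\Rad(H)=1$. Put $W=\Soc(H)=\prod_{a\in\De}T_a$ and
$\La=\La(H)$. For $m\ge1$ let
$$H_m=\{(h_1,\dots,h_m)\in H^m\mid h_1W=\dots=h_mW\}\in\bV.$$
This group maps onto $\La$. Its normal subgroup $W^m$ has simple factors
$T_{a,i}$, where $a\in\De$ and $1\le i\le m$.

Suppose that a finite group $X$ maps onto $W^m$. Since $T_{a,i}$ is perfect,
there is a smallest normal subgroup $X_{a,i}$ of $X$ whose image contains
$T_{a,i}$, and its image equals $T_{a,i}$. Every normal subgroup of $X$ either
contains $X_{a,i}$ or projects trivially to $T_{a,i}$.

\begin{Prop}\label{regular}
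There is an $m$ with the following property. Let $D\in\bV$ and
$\vp:D\onto H_m$, and put $X=\vp\inv(W^m)$. Suppose that an admissible $D$-set
$\Omega$ contains an $X$-orbit $O$ on which every $X_{a,i}$ acts non-trivially.
Then $C_2\wr\La\in\bV$.
\end{Prop}

\begin{proof}
We use Lemma \ref{ratio} with $\mathcal T=\{T_a\mid a\in\De\}$. Choose $r$ with
$2^r>|H|^2$. Let $k_2$ correspond to $\varepsilon=|W|^{-r|\De|}$ and put
$s=(r|\De|+1)k_2$. Let $k_1$ correspond to $\varepsilon=1/(s|\De|)$ and put
$m=sk_1$. By hypothesis, $X\onto W^m$ factors through the action of $X$ on $O$.

\emph{Step 1: a nilpotent kernel.} Let $D_1\le D$ be minimal with
$\vp(D_1)=H_m$. Then $N=D_1\cap\ker\vp$ lies in the Frattini subgroup of $D_1$.
So $N$ is nilpotent; write $N=N_2\times N_{2'}$. Put $Y=X\cap D_1$.

Split $\{1,\dots,m\}$ into $s$ intervals of length $k_1$. For each $a\in\De$ and
each interval $I$ choose an element of $\prod_{i\in I}Y_{a,i}$ with non-trivial
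image in every $T_{a,i}$, $i\in I$. Each of these $s|\De|$ elements has fixed
ratio less than $1/(s|\De|)$ on $O$, so some point is moved by all of them. Let
$O_1$ be the $Y$-orbit of that point. For each $a$ there are at least $s$ indices
$i$ such that $Y_{a,i}$ acts non-trivially on $O_1$.

An $N_2$-orbit and an $N_{2'}$-orbit have at most one point in common. So such a
group $Y_{a,i}$ acts non-trivially on $O_1/N_2$ or on $O_1/N_{2'}$. Call $(a,i)$
\emph{even} in the first case and \emph{odd} in the second. The projection
$Y\onto T_{a,i}$ then factors through the respective action. By the choice of $s$
we can select, one after the other, pairwise disjoint sets
$I_{a,j}\subseteq\{1,\dots,m\}$ of size $k_2$, for $a\in\De$ and $1\le j\le r$,
such that the pairs $(a,i)$ with $i\in I_{a,j}$ are all even or all odd. We give
each $I_{a,j}$ one type, even or odd, accordingly.

\emph{Step 2: an abelian subgroup of $W^m$.} Let $Q_{\rm ev}$ be the center of a
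Sylow $2$-subgroup of $W$. Let $Q_{\rm odd}=\prod_aZ(P_a)$, where $P_a$ is a
Sylow subgroup of $T_a$ for the least odd prime dividing $|T_a|$. By the Frattini
argument, the normalizers of both groups in $H$ supplement $W$. Let $Q_{a,j}$ be
$Q_{\rm ev}$ or $Q_{\rm odd}$, according to the type of $I_{a,j}$, embedded
diagonally in the coordinates $I_{a,j}$ of $W^m$. Put $Q=\prod_{a,j}Q_{a,j}$.
This is an abelian group of order at most $|W|^{r|\De|}$.

Let $B\le H_m$ consist of all tuples which have a constant value
$h'\in N_H(Q_{\rm odd})$ on the union of the odd sets and a constant value
$h\in N_H(Q_{\rm ev})$ elsewhere, where $hW=h'W$. Then $|B|\le|H|^2$, and $B$
maps onto $\La$ and normalizes each $Q_{a,j}$. Call $q\in Q$ \emph{marked} if,
for some pair $(a,j)$, its component in $Q_{a,j}$ has a non-trivial
$a$-coordinate. The unmarked elements form a subgroup $Q_1$.

\emph{Step 3: a point moved by all marked elements.} Let $D_2\le D_1$ be minimal
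with $\vp(D_2)=QB$ and put $C=D_2\cap N$. Then $QB$ acts on $\Omega/C$. Since $C$
lies in the Frattini subgroup of $D_2$, the preimage $\til Q$ of $Q$ in $D_2$ is
nilpotent. Write $C=C'\times C''$ with $C'\le N_2$ and $C''\le N_{2'}$.

Let $q$ be a marked $2$-element, and lift it to a $2$-element
$\til q\in\til Q$. Suppose that $q$ fixes $oC$, where $o\in O_1$. On the set of
$C'$-orbits in $oC$ the element $\til q$ centralizes the transitive group $C''$
of odd order, so it acts trivially there. Hence $\til q$ fixes $oN_2$. But the
set $I_{a,j}$ which marks $q$ is even, so $\til q$ has weight at least $k_2$ in
the group induced by $Y$ on $O_1/N_2$. Therefore $q$ fixes $oC$ for a proportion
less than $|W|^{-r|\De|}$ of the points $o\in O_1$. The same holds for marked
elements of odd order, with the roles of $2$ and $2'$ exchanged. Every marked
element has a marked power of one of these two kinds. So there is an $o\in O_1$
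such that the stabilizer $Q_0$ of $oC$ in $Q$ is contained in $Q_1$.

\emph{Step 4: a regular orbit.} Let $\Sigma\cong Q/Q_0$ be the $Q$-orbit of $oC$.
Let $x\in B$ move some $a\in\De$. If $x$ fixes a point of $\Sigma$, then it
stabilizes $\Sigma$ and normalizes $Q_0$, and its fixed ratio on $\Sigma$ is
$|[Q,x]Q_0:Q_0|\inv$. For each $j$ choose $1\ne q_j\in Q_{a,j}$ supported in the
coordinate $a$. Then $[q_j,x]\in Q_{a,j}$ has a non-trivial $a$-coordinate. It
follows that $|[Q,x]Q_1:Q_1|\ge2^r$, so $x$ fixes at most $2^{-r}|\Sigma|$ points
of $\Sigma$. As $2^r>|B|$, the stabilizer in $B$ of some point of $\Sigma$ lies
in the kernel of $B\onto\La$. The $B$-orbit of that point maps onto the regular
$\La$-set. Hence $\bF_2[\La]$ is admissible for the preimage of $B$ in $D_2$.
\end{proof}

\begin{Thm}\label{tallthm}
If $\bV$ is tall and Hall, then $C_2\wr E\in\bV$ for every $E\in\bV$.
\end{Thm}

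\begin{proof}
By Lemma \ref{section} it suffices to treat $E=\La=\La(H)$ with $H$ as above.
Suppose that $C_2\wr\La\notin\bV$. Take $m$ from Proposition \ref{regular} and
put $G=H_m\times\La$. Let $F_0\onto G$, with $F_0$ free of finite rank and with
kernel $R_0$. Let $F=F_0*\gen y$, where the new letter $y$ is mapped to $1$, and
let $R=\ker(F\onto G)$. The group
$$K=\gen{R_0,\ y^f\mid f\in F_0\setminus R_0}$$
is $\pi_1(\Xi)$, where $\Xi$ is $\Ga(G)$ without the loop labelled $y$ at $1$. By
(H) there is a quotient $D\in\bV$ of $F$ with $D\onto G$ in which $y\notin K$. By
Lemma \ref{section} we may enlarge this quotient so that it becomes a subgroup of
some $\La(H')$. By Lemma \ref{factors}, $D$ then has a faithful admissible set
$\Omega$. From now on we work in $D$.

Let $F_1\le F_0$ be the preimage of $H_m\times1$ and put
$$J=\gen{F_1,\ y^f\mid f\in F_0\setminus F_1}.$$
The group $J$ maps onto $H_m$ with kernel
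$J\cap R=\gen{R_0,\ y^f\mid f\in F_0\setminus F_1}\le K$. Since $J=F_1(J\cap R)$,
\begin{equation}\label{inK}
y^h\in K\quad\text{for all }h\in J\setminus R.
\end{equation}
Let $X$ be the preimage of $W^m$ in $J$ and let $O$ be any $X$-orbit in $\Omega$.
Apply Lemma \ref{translate} to the indicator vector of $O$ and to the preimage of
$1\times\La$ in $F_0$. It shows that $y$ leaves $O$ invariant. By Proposition
\ref{regular}, applied to $J$, at least one $X_{a,i}$ acts trivially on $O$.

In each $X_{a,i}$ choose an element with non-trivial image in $T_{a,i}$, and list
these elements as $h_1,\dots,h_n$. Put $c_0=y$ and $c_j=[c_{j-1},h_j]$. All of
$y,h_1,\dots,h_n$ leave each $X$-orbit invariant, and on each orbit one of the
$h_j$ is trivial. Hence $c_n=1$. On the other hand,
$c_j=c_{j-1}\inv c_{j-1}^{h_j}$. So $c_n$ is a product in which $y^{\pm1}$ occurs
exactly once and all other factors are of the form $(y^h)^{\pm1}$, with $h$ a
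non-empty product of distinct $h_j$. Such an $h$ lies in $J\setminus R$. By
\eqref{inK} we get $y\in K$, a contradiction.
\end{proof}

\section{A constellation which cannot be dissolved}\label{nottall}

In this section $\bV$ is not tall.

\subsection{Density modulo the radical}
The variety of all finite groups is tall, as the groups $A_5\wr E$ show. So $\bV$
omits an alternating group. By the classification, each non-abelian simple group
in $\bV$ has bounded order or is of Lie type of bounded rank.

\begin{Lemma}\label{height}
There is a $c$ with the following property. Let $W\in\bV$ be a direct product of
non-abelian simple groups, acting primitively on a set. Then there are no points
$\omega_1,\dots,\omega_c$ and elements $\gamma_1,\dots,\gamma_c\in W$ such that
$\gamma_i$ fixes $\omega_j$ exactly when $i\ne j$.
\end{Lemma}

\begin{proof}
The pointwise stabilizers of the sets $\{\omega_1,\dots,\omega_i\}$ would form a
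strictly decreasing chain. The induced permutation group is a simple group $T$,
or is $T\times T$ acting on $T$. We may assume that $T$ is of Lie type of bounded
rank $r$. In the first case such a chain has length $O(r^8)$, by a theorem of
Gill and Liebeck \cite[Theorem 1]{GL}. In the second case, taking $\omega_1=1$,
we obtain a chain of centralizers in $T$. Since $T$ is a linear group of bounded
degree $d$, its length is at most $d^2$.
\end{proof}

Fix a group $E_0\in\bV\setminus\bV'$ and an integer $k$ with $2^{k-1}\ge c$.

\begin{Prop}\label{dense}
Let $D\in\bV$ and $M\le R\trianglelefteq D$. Suppose that $R$ is generated by
elements $x$ for each of which there is a subgroup $J\le D$ with
$$JR/R\cong E_0^k,\qquad J\cap R\le M,\qquad x^h\in M\ \text{ for all }h\in J\setminus R.$$
Then $R=M\Rad(R)$.
\end{Prop}

\begin{proof}
We may factor out $\Rad(R)$ and assume that $R\ne1$. Put $W=\Soc(R)$. Then
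$R\cap C_D(W)=1$, so $C_D(W)$ centralizes $R$. The group $D/C_D(W)$ has trivial
radical and its socle is the image of $W$, so $D/WC_D(W)\in\bV'$. Let
$h\mapsto\bar h$ be the projection $W\times C_D(W)\to W$. The elements $h$ and
$\bar h$ act in the same way on $R$, and $h=\bar h$ if $h\in R$.

Take $x$ and $J$ as in the statement. Let $J^*$ be the smallest normal subgroup
of $J$ with quotient in $\bV'$, and define $E_0^*\ne1$ likewise. Then
$J^*\le WC_D(W)$, and $J^*$ maps onto $(E_0^*)^k$. Choose $h_0\in J^*$ whose
image has a non-trivial first coordinate. Let $J_1$ consist of the elements of
$J^*$ whose image has trivial first coordinate. Put $\gamma=[x,h_0]$. Then
$\gamma\in W$ and $x\in\gen{M,\gamma}$. Since $\gamma^h=(x^h)\inv x^{h_0h}$, we
have
\begin{equation}\label{gamma}
|J_1:J_1\cap R|\ge c,\qquad \gamma^h\in M\cap W\ \text{ for all }h\in J_1\setminus R.
\end{equation}
These properties persist if $\gamma$ and $J_1$ are conjugated by an element of
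$M$.

Let $W_1\le W$ be generated by the $M$-conjugates of all the elements $\gamma$.
Then $R=MW_1$, so it suffices to show that $W\le M$. Otherwise choose a maximal
subgroup $B$ of $W$ containing $M\cap W$. As $W=(M\cap W)W_1$, there is a pair
$(\gamma,J_1)$ satisfying \eqref{gamma} with $\gamma\notin B$. Take
$h_1,\dots,h_c\in J_1$ which are distinct modulo $R$. The element $\gamma^{h_i}$
fixes the coset $B\bar h_j$ if and only if $\gamma^{h_ih_j\inv}\in B$, that is,
if and only if $i\ne j$. This contradicts Lemma \ref{height}.
\end{proof}

\subsection{Affine actions}\label{affine}
In this subsection, $E\in\bV$ is a group such that
\begin{equation}\label{no}
C_p\wr E\notin\bV\quad\text{for all primes }p.
\end{equation}
We consider a group $U\in\bV$, an epimorphism $\vp:U\onto E\times E$ with kernel
$R$, an element $y\in R$ and subgroups $U_0$ and $M$ of $U$ such that
\begin{equation}\label{setting}
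U=\gen{U_0,y},\quad \vp(U_0)=E\times E,\quad M\le U_0\cap R,\quad R=M\Rad(R).
\end{equation}
Put
$$K_0=U_0\cap R,\qquad K=\gen{K_0,\ y^f\mid f\in U_0\setminus R},\qquad
U^\flat=\vp\inv(E\times1).$$
Then $R=\gen{K,y}$. By Dedekind's law, every group $L$ with $M\le L\le R$
satisfies $L=M\Rad(L)$.

Suppose that $K\ne R$, and let $\wh K$ be a maximal subgroup of $R$ containing
$K$. Then $\Rad(R)$ is transitive on the cosets of $\wh K$, so this primitive
action is of affine type. We identify the coset space with an irreducible
$\bF_pR$-module $W$ on which $R$ acts by
$$w\cdot r=wr+\delta(r).$$
Here $\delta:R\to W$ is a cocycle with $\delta\inv(0)=\wh K$. In particular,
$\delta(K)=0$ and $\delta(y)\ne0$. The next argument is in the spirit of
Gasch\"utz's theory of complemented chief factors.

\begin{Lemma}\label{induced}
The $U^\flat$-module $I=\Ind_R^{U^\flat}W$ is admissible.
\end{Lemma}

\begin{proof}
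Let $f_1=1,f_2,\dots,f_n\in U_0$ be a transversal of $R$ in $U^\flat$, so that
$I=\bigoplus_iW\otimes f_i$. Define a cocycle $\til\delta:R\to I$ by
$$\til\delta(r)=\sum_i\delta(f_irf_i\inv)\otimes f_i.$$
For $x\in K_0$ we have $\delta(xrx\inv)=\delta(r)x\inv$. So $\til\delta$ does not
depend on the choice of the transversal in $U_0$, and therefore
$\til\delta(r^f)=\til\delta(r)f$ for all $f\in U_0\cap U^\flat$. The group
$$K^\flat=\gen{K_0,\ y^f\mid f\in U_0\setminus U^\flat}\le K$$
is normalized by the $f_i$, so $\til\delta(K^\flat)=0$. Moreover,
$R=\gen{K^\flat,y^{f_1},\dots,y^{f_n}}$, and the vectors
$\til\delta(y^{f_i})=\delta(y)\otimes f_i$ generate $I$ as an $R$-module.

Put $N_i=C_R(W\otimes f_i)$ and $N=\bigcap_iN_i$. The restriction of $\til\delta$
to $N$ is a $U^\flat$-equivariant morphism, so $\til\delta(N)$ is an admissible
submodule of $I$. Suppose that it is proper. As $I$ is semisimple over $R$, there
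is an $R$-epimorphism from $I$ onto some $W'=W\otimes f_j$ which kills
$\til\delta(N)$. Composing it with $\til\delta$ gives a non-zero cocycle
$\delta':R\to W'$ which vanishes on $N$ and on $K^\flat$.

We claim that $\delta'(N_j)=0$. Otherwise $W'$ is $R$-isomorphic to a chief
factor of $R/N$, hence to a chief factor of some $R/N_i$. An abelian chief factor
of a group is centralized by every minimal normal subgroup. So $N_j$ contains
$N_i$ properly, which is impossible because these groups are conjugate in $U$.

Thus $\delta'$ is a cocycle of $R/N_j$. If $\Rad(R)\le N_j$, then $R=MN_j$ and
$\delta'=0$, which is false. So the faithful irreducible linear group $R/N_j$ has
a non-trivial abelian normal subgroup. This is a $p'$-group without non-zero
fixed vectors, whence $H^1(R/N_j,W')=0$. Consequently, $\delta'(r)=wr-w$ for some
$w\in W'$. The vector $w$ is fixed by $K^\flat$ and is moved by some $y^{f_i}$.

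The module $W$ is isomorphic to a chief factor of $R$. By Clifford's Theorem, $W$
and its conjugate $W'$ are $R$-summands of a chief factor of $U$, and that chief
factor is an admissible $U$-module. Let $J=U_0\cap\vp\inv(1\times E)$. Then
$J/K_0\cong E$, and $y^{f_ih}\in K^\flat$ for all $h\in J\setminus K_0$. By Lemma
\ref{translate} and \eqref{no}, $y^{f_i}$ fixes $w$, a contradiction.
\end{proof}

\begin{Prop}\label{product}
Assume \eqref{no} and \eqref{setting}. Let $F_1,F_2\le U_0$ both map onto
$E\times E$, and suppose that $F_1\cap R\le M$. Put $P=y(F_2\cap R)y\inv$ and
$L=\gen{M,P}$. Then $y\in LK$.
\end{Prop}

\begin{proof}
We use induction on $|U|$. There is nothing to prove if $K=R$, so let $\wh K$,
$W$ and $I$ be as above. If $F'\le U^\flat$ maps onto $E\times1$, then the
restriction of $I$ to $F'$ is $\Ind_{F'\cap R}^{F'}W$. A trivial composition
factor of $W$ over $F'\cap R$ would thus make $\bF_p[E]$ admissible, contrary to
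\eqref{no}. We apply this to $F_1\cap U^\flat$ and to $y(F_2\cap U^\flat)y\inv$,
and conclude:
\begin{equation}\label{nontrivial}
W\text{ has no trivial composition factor over $M$ or over $P$.}
\end{equation}
The same then holds over every $R$-conjugate of $P$.

In the affine action, $M$ fixes $0$ and $P$ fixes $v=0\cdot y\inv$. We claim that
these two points lie in the same $L$-orbit. For $l\in L$ put $L_l=\gen{M,P^l}$.
Choose $l\in L$ and an $L_l$-invariant affine subspace $\Sigma$ containing $0$
and $v\cdot l$, with $\dim\Sigma$ as small as possible. Suppose that
$\dim\Sigma>0$. Let $\bar\Sigma$ be the quotient of $\Sigma$ by a maximal
$L_l$-submodule of its space of directions.

Suppose that, for some $l'\in L_l$, the points $0$ and $v\cdot ll'$ have the same
image in $\bar\Sigma$. They are fixed by $M$ and by $P^{ll'}$, respectively, so
the fibre containing them is $L_{ll'}$-invariant. This contradicts minimality.
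Hence the images of $0$ and $v\cdot l$ lie in distinct $L_l$-orbits. In
particular, by irreducibility, $L_l$ induces no non-trivial translation on
$\bar\Sigma$.

It follows that $L_l$ has a fixed point in $\bar\Sigma$. Indeed, if $\Rad(L_l)$
acts trivially, then $L_l=M\Rad(L_l)$ fixes the image of $0$. Otherwise the
induced group, which is isomorphic to its irreducible linear part, has a
non-trivial abelian normal $p'$-subgroup. That subgroup has exactly one fixed
point, which is then fixed by $L_l$. This fixed point differs from the image of
$0$ or from the image of $v\cdot l$. The difference is a non-zero vector in a
section of $W$ which is fixed by $M$ or by $P^l$. This contradicts
\eqref{nontrivial} and proves the claim.

So $v\cdot l=0$ for some $l\in L$, that is, $y'=l\inv y\in\wh K$. Put
$U'=\gen{U_0,y'}$, and define $R'$, $K'$ and $L'$ from $U'$ and $y'$ as before.
Since $y'\in\gen{K_0,y}$, we have $K'\le K$. Hence $R'=\gen{K',y'}\le\wh K$, and
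$U'$ is a proper subgroup of $U$. The hypotheses hold for $U'$ and $y'$, with the
same groups $U_0$, $M$, $F_1$ and $F_2$, and $L'=L_l\le L$. By induction,
$y=ly'\in lL'K'\subseteq LK$.
\end{proof}

\subsection{The constellation}

\begin{Thm}\label{nottallthm}
Suppose that $\bV$ is not tall, and let $E\in\bV$ satisfy \eqref{no}. Then $\bV$
is not arboreous. If $\bV$ is Hall, then condition \textup{(3)} of Theorem
\ref{main2} holds for $E$.
\end{Thm}

\begin{proof}
Let $G=G_0\times G_1\times G_2\times G_3$, where $G_0=E\times E$ and $G_i\cong
E_0^k$ for $i=1,2,3$. Take an alphabet $A$ with one letter for each element of
$G$, so that $\Ga(G)$ has exactly one positive edge $g\to g'$ for each ordered
pair of vertices. Let $R=\ker(F\onto G)$. Choose $b\in G_1G_2$ with both
coordinates non-trivial. Let $\Ga_1$ and $\Ga_2$ be the full subgraphs on
$G\setminus G_0b$ and on $G_0b$, respectively. Let $e$ be the edge $1\to b$ and
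let $t$ be its label. Put
$$\Xi=\Ga(G)\setminus\{e^{\pm1}\},\qquad
\Theta=\Ga_1\cup\Ga_2\cup\{e^{\pm1}\}.$$
Since $\Xi\cap\Theta=\Ga_1\cup\Ga_2$, the triple $(\Xi,b,\Theta)$ is a
constellation.

Let $M=\pi_1(\Ga_1)$. The group $R$ is generated by labels $x$ of closed paths at
$1$ which visit at most two other vertices. For a vertex $v$ and $i\in\{1,2,3\}$,
the set $G_iv\setminus\{v\}$ meets $G_0b$ only if $v\in G_iG_0b\setminus G_0b$.
This happens for at most one $i$, and for no $i$ if $v=1$. So, given $x$, there
is an $i$ such that all translates of the path of $x$ by non-trivial elements of
$G_i$ lie in $\Ga_1$. Let $J\le F$ be generated by the letters belonging to
$G_i$. All vertices of $G_i$ lie in $\Ga_1$. Hence $J\cap R\le M$, and $x^h\in M$
for all $h\in J\setminus R$. By Proposition \ref{dense},
\begin{equation}\label{Mdense}
R=M\Rad(R)\quad\text{in every $A$-generated $D\in\bV$ with $D\onto G$.}
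\end{equation}

Let $\Ga_0$ be obtained from $\Ga(G)$ by deleting all edges $ue^{\pm1}$ with
$u\in G_0$. This graph is connected and invariant under left multiplication by
$G_0$. So the labels of the paths in $\Ga_0$ from $1$ to vertices of $G_0$ form a
subgroup $U_0$ of $F$, and $M\le U_0\cap R=\pi_1(\Ga_0)$. Choose $1\ne g\in G_3$,
let $s$ be the label of the path $1\to g\to b$ in $\Ga_0$, and put $y=ts\inv$.
For $f\in U_0$ with value $u$ in $G$, the word $fyf\inv$ labels a closed path at
$1$ which traverses $ue$ once and otherwise runs in $\Ga_0$. It follows that
$U=\gen{U_0,y}$ is the full preimage of $G_0$, and that
$$K=\gen{U_0\cap R,\ y^f\mid f\in U_0\setminus R}=\pi_1(\Xi),\qquad y\notin K.$$
Let $F_1$ be generated by the letters belonging to $G_0$ and put
$F_2=sF_1s\inv$. As $b$ centralizes $G_0$, both groups lie in $U_0$ and map onto
$G_0$. We have $F_1\cap R\le M$ and $y(F_2\cap R)y\inv=t(F_1\cap R)t\inv$, so
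$$L=\gen{M,\ y(F_2\cap R)y\inv}\le\pi_1(\Theta).$$

Now let $D\in\bV$ be any $A$-generated group with $D\onto G$. By \eqref{Mdense},
the images in $D$ satisfy the hypotheses of Proposition \ref{product}. Hence
there are $l\in\pi_1(\Theta)$ and $l'\in\pi_1(\Xi)$ such that $l\inv t$ and $l's$
have the same value in $D$. These words label paths $1\to b$ in $\Theta$ and in
$\Xi$, respectively. So $D$ does not dissolve $(\Xi,b,\Theta)$. By (T), $\bV$ is
not arboreous.

If $\bV$ is Hall, then by (H) we may choose $D$ so that $y\notin K$ in $D$. Lemma
\ref{induced} then gives $(\Ind_R^{U^\flat}W)\rtimes U^\flat\in\bV$ with
$U^\flat/R\cong E$ and $W\neq0$.
\end{proof}

\section{Arboreous varieties and Hall varieties}\label{conclusion}

\begin{proof}[Proof of Theorem \ref{main1}]
Conditions (1), (2) and (3) are equivalent by \cite[Theorems 3.5 and
3.9]{revisited}, and (4) implies (1) by \cite[Corollary 4.7]{revisited}; these
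results go back to \cite{geometry}. The group $G^{A,C_p}$ is an extension of an
elementary abelian $p$-group by $G$, so it embeds in a direct power of
$C_p\wr G$. Thus (5) implies (4). Finally, let $\bV$ be arboreous, and hence
Hall. Then (5) follows from Theorem \ref{tallthm} if $\bV$ is tall, and from
Theorem \ref{nottallthm} if it is not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
That (2) implies (1) is \cite[Corollary 3.13]{supersolvable}. If
$C_p\wr E\in\bV$, then (3) holds for $E$ with $D=E$. So (1) implies (3) by
Theorems \ref{tallthm} and \ref{nottallthm}.

Assume (3). Let $\wh F$ be the pro-$\bV$-completion of a finitely generated free
group $F$, and let $\wh N$ be an open normal subgroup. Put $E=\wh F/\wh N$ and
$N=\ker(F\onto E)$. Take $D$ and $W$ as in (3), and lift $F\onto E$ to a morphism
$F\to D$. Then $W$ becomes an $N$-module, and $I=\Ind_R^DW$ becomes $\Ind_N^FW$.
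A cocycle $F\to I$ defines a morphism from $F$ to $I\rtimes D\in\bV$, so it
extends continuously to $\wh F$. By Shapiro's Lemma, every cocycle $N\to W$ is
obtained from a cocycle $F\to I$ by restricting to $N$ and projecting to $W$. So
every cocycle $N\to W$ extends continuously to $\wh N$.

If $N$ has rank $n$, there are $|W|^n$ such cocycles. A continuous cocycle is
determined by its values on a set of topological generators. Hence $\wh N$ needs
at least $n$ generators, and Schreier's formula holds for $\wh N$. Every open
subgroup of $\wh F$ contains some such $\wh N$. If it had fewer generators than
the formula prescribes, then so would $\wh N$. This proves (2).
\end{proof}

For tall varieties, Theorem \ref{tallthm} gives a sharper statement.

\begin{Cor}
A non-trivial tall variety $\bV$ is Hall if and only if it is arboreous, and this
is the case if and only if every extension of a finite $2$-group by a member of
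$\bV$ lies in $\bV$.
\end{Cor}

\begin{proof}
If $\bV$ is Hall, then by Theorem \ref{tallthm} it contains all extensions of
elementary abelian $2$-groups by its members. Induction along the Frattini series
gives the same for all finite $2$-groups. The remaining implications are
contained in Theorem \ref{main1}.
\end{proof}

\begin{Rmk}
Closure under subgroups enters the proofs each time an admissible module is
restricted, and also in the induction of Proposition \ref{product}. By \cite{AB}
it cannot be dispensed with. Theorem \ref{main1} concerns products of
\emph{extendible} subgroups. The version with \emph{closed} subgroups in a
variety which is not Hall \cite[Problem 1]{revisited} is not addressed here.
\end{Rmk}

\end{document}
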